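\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\ot}{\otimes}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\bd}{\mathbin{\blacklozenge}}
\newcommand{\ed}{\mathbin{\lozenge}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Static comodules and coring extensions]
{Static comodules and the Morita context of a coring extension}
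\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T15, 16D90}

\begin{abstract}
A short proof is given of the theorem of B\"ohm and Vercruysse on the
{\em Morita context} of an $L$-$\cC$ bicomodule $\Sigma$, for a pure coring
extension $(\cD:L)$ of $(\cC:A)$. The theorem characterizes surjectivity of a
connecting map, and strictness of the context, by the {\em Galois} property of
$\Sigma$ and by direct summand conditions.

The proof is based on {\em static} comodules. Any bimodule map
$\Sigma\to\End^\cC(\Sigma)$ extends to a natural transformation on them, and
for a Galois comodule this transformation is shown to come from an element of
the Morita context. The normal basis characterization of {\em cleft}
bicomodules and the Weak and Strong Structure Theorems follow as corollaries.
\end{abstract}
\maketitle

\section{Introduction}

The description of {\em cleft} extensions by a Hopf algebra as Galois
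extensions with a normal basis goes back to Doi and Takeuchi \cite{DT}. For
entwining structures, the same question was treated by means of Morita contexts
by Caenepeel, Vercruysse and Wang \cite{CVW} and by Abuhlail \cite{Abu}. B\"ohm
and Vercruysse \cite{BV} placed these results in the setting of coring
extensions. Given a pure extension $(\cD:L)$ of $(\cC:A)$ and an $L$-$\cC$
bicomodule $\Sigma$ with $T=\End^\cC(\Sigma)$, they constructed a Morita context
with connecting maps $\bd$ and $\ed$. Their main result \cite[Theorem 3.6]{BV}
says that $\bd$ is surjective precisely when $\Sigma$ is a Galois comodule and a
direct summand of a finite power of $T\ot_L\cD$. The context is strict precisely
when, in addition, $T\ot_L\cD$ is a direct summand of a finite power of
$\Sigma$. Structure theorems for non-strict contexts were studied afterwards in
\cite{BV2}. More recently, Han and Schauenburg \cite{HS} proved a theorem of
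Doi--Takeuchi type for Hopf algebroids without antipode, using a different
notion of cleaving map.

The purpose of this paper is to give a simpler proof of \cite[Theorem 3.6]{BV},
under the same hypotheses. The laborious part of the original proof is the
passage from the Galois property to the Morita context. There, elements of the
context are built from the inverse of the canonical map. Three separate
computations then show that they belong to the required bimodule and that they
produce the units of the two algebras. We obtain these facts from naturality.

In Section \ref{sec:context} we recall the Morita context and the notion of a
{\em static} comodule. The comodule $\Sigma$ is always static, and it is Galois
exactly when the cofree comodules are static as well. The main step is Lemma
\ref{lem:lift} in Section \ref{sec:pairing}. A bimodule map $f:\Sigma\to T$
extends to a natural transformation on the static comodules, and a single
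identity expresses this transformation through its component at $\cC$. Read at
$\cC$, the identity says that we have found an element of the Morita context.
Read at $\Sigma$, it says that this element induces $f$.

Section \ref{sec:surj} contains the theorem. The map $\bd$ on one hand, and the
composition of morphisms $\Sigma\to T\ot_L\cD\to\Sigma$ on the other, give the
components at $\cC$ and at $\Sigma$ of one natural endomorphism. Comparing the
two components proves both implications, and the Weak Structure Theorem comes
out on the way. Consequences are collected in Section \ref{sec:cleft}, and two
special cases are described in Section \ref{sec:ex}.

Several ingredients are due to others. The use of static comodules in Galois
theory is taken from Wisbauer \cite{Wis}. The formulae \eqref{eq:pair},
\eqref{eq:bars} and \eqref{eq:theta} below occur in \cite{BV}. So does the
principle that natural transformations on the whole category of comodules are
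determined at $\cC$, see \cite[Proposition 3.1]{BV}. The point of Lemma
\ref{lem:lift} is that the static comodules suffice for this. The comparison of
a Morita context with the morphisms between an extension and its normal basis
model was carried out by Caenepeel \cite{Cae} for faithfully flat Hopf--Galois
extensions, using identities of the translation map. We take from \cite{BV} the
definition of the Morita context, and prove here every property of it that goes
into the theorem.

\bigskip

{\bf Notational conventions.} We work over a commutative ring $k$, and algebras
are associative and unital. The symbols $\cM_A$ and $\cM^\cC$ stand for the
categories of right $A$-modules and right $\cC$-comodules. Subscripts on $\Hom$
indicate linearity and superscripts colinearity, on the side where they are
written. For an $A$-coring $\cC$ we use upper Sweedler indices,
$\Delta_\cC(c)=c^{(1)}\ot_Ac^{(2)}$ and $\varrho_M(m)=m^{[0]}\ot_Am^{[1]}$. For
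an $L$-coring $\cD$ we use lower ones, $d_{(1)}\ot_Ld_{(2)}$ and
$m_{[0]}\ot_Lm_{[1]}$. Summation is understood. The counits are $\epsilon_\cC$
and $\epsilon_\cD$. Our general reference for corings is \cite{BW}.

\section{The Morita context of a coring extension}\label{sec:context}

Let $\cC$ be an $A$-coring. For $N\in\cM_A$, the {\em cofree} comodule
$N\ot_A\cC$ has coaction $N\ot_A\Delta_\cC$. In particular,
$\cC\cong A\ot_A\cC$ is cofree. For $M\in\cM^\cC$ and $n\in N$, the maps
$$
\varrho_M:M\to M\ot_A\cC\qquad\textrm{and}\qquad
\iota_n:\cC\to N\ot_A\cC,\quad c\mapsto n\ot_Ac,
$$
are colinear. We also use the standard bijection \cite[18.10]{BW}
\begin{equation}\label{eq:adj}
\Hom_A(M,N)\cong\Hom^\cC(M,N\ot_A\cC),\qquad
g\mapsto(g\ot_A\cC)\circ\varrho_M,
\end{equation}
whose inverse is composition with $N\ot_A\epsilon_\cC$.

An $L$-coring $\cD$ is a {\em right extension} of $\cC$ if $\cC$ is a
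$\cC$-$\cD$ bicomodule with left coaction $\Delta_\cC$. The extension is
{\em pure} if, for every $M\in\cM^\cC$, the equalizer
$M\to M\ot_A\cC\rightrightarrows M\ot_A\cC\ot_A\cC$ of right $L$-modules is
preserved by $-\ot_L\cD\ot_L\cD$. From now on we fix a pure right extension.
Purity enters only through the following known fact, which is needed already to
define the Morita context (see \cite[22.3 and Erratum]{BW} and
\cite[Theorem 2.6]{Brz}).
\begin{itemize}
\item[(E)] {\em Every right $\cC$-comodule is a right $\cD$-comodule, on the
same $k$-module, in such a way that $\cC$-colinear maps are $\cD$-colinear and,
in particular, right $L$-linear. On $\cC$ itself this is the given
$\cD$-comodule structure.}
\end{itemize}

We fix also an $L$-$\cC$ bicomodule $\Sigma$, that is, a right $\cC$-comodule
on which $L$ acts from the left by colinear maps. Put
$$
T=\End^\cC(\Sigma),\qquad G=\Hom^\cC(\Sigma,-):\cM^\cC\to\cM_T,\qquad
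\Sigma^*=\Hom_A(\Sigma,A).
$$
The left action is an algebra map $L\to T$. Thus $G(M)$ is a right $L$-module by
$(\varphi l)(y)=\varphi(ly)$, and $\Sigma^*$ is an $A$-$L$ bimodule by
$(a\xi l)(y)=a\xi(ly)$. By (E), $\Sigma$ is a $T$-$\cD$ bicomodule. So is
$T\ot_L\cD$, with $T$ acting on the first factor and $\cD$ coacting on the
second.

The functor $G$ is right adjoint to $-\ot_T\Sigma$, with counit
$$
\ev_M:G(M)\ot_T\Sigma\to M,\qquad\varphi\ot_Tx\mapsto\varphi(x).
$$
A comodule $M$ is called {\em static} if $\ev_M$ is bijective. Since
$G(\Sigma)=T$, the comodule $\Sigma$ is static. It is called {\em Galois}
\cite{Wis} if
$$
\can_N:\Hom_A(\Sigma,N)\ot_T\Sigma\to N\ot_A\cC,\qquad
g\ot_Tx\mapsto g(x^{[0]})\ot_Ax^{[1]},
$$
is bijective for all $N\in\cM_A$. The bijection \eqref{eq:adj} turns $\can_N$
into $\ev_{N\ot_A\cC}$. Hence {\em $\Sigma$ is Galois if and only if all cofree
comodules are static}.

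The Morita context $\widetilde{\mathbb M}(\Sigma)$ of \cite{BV} connects the
convolution algebra ${}_L\Hom_L(\cD,T)$, whose unit is $\epsilon_\cD(-)1_T$,
with the algebra ${}^\cC\End^\cD(\cC)^{op}$, whose unit is $\id_\cC$. One of its
bimodules is $P={}_L\Hom^\cD(\cD,\Sigma)$. The other one, $\tQ$, consists of the
$A$-$L$ bilinear maps $q:\cC\to\Sigma^*$ such that
\begin{equation}\label{eq:Q}
c^{(1)}q(c^{(2)})(y)=q(c)(y^{[0]})\,y^{[1]},\qquad
\textrm{for }c\in\cC,\ y\in\Sigma.
\end{equation}
For $p\in P$ and $q\in\tQ$, the connecting maps are given by
\begin{align}
(q\bd p)(c)&=q(c_{[0]})\big(p(c_{[1]})^{[0]}\big)\,p(c_{[1]})^{[1]},
\label{eq:black}\\
(p\ed q)(d)&=p(d)^{[0]}\,q\big(p(d)^{[1]}\big)(-).\label{eq:white}
\end{align}
Elements $u\in{}^\cC\End^\cD(\cC)$ and $v\in{}_L\Hom_L(\cD,T)$ act on the left
by $uq=q\circ u$ and $(vp)(d)=v(d_{(1)})\big(p(d_{(2)})\big)$. Colinearity of
$u$ and of the values of $v$ gives
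\begin{equation}\label{eq:ideal}
(uq)\bd p=(q\bd p)\circ u,\qquad (vp)\ed q=v\,(p\ed q).
\end{equation}
So a connecting map is surjective if and only if its range contains the unit.
The context is {\em strict} if both connecting maps are surjective. As in any
Morita context of unital algebras, they are then bijective
\cite[II.3]{Bass}.

\section{A pairing with comodules}\label{sec:pairing}

For $q\in\tQ$ and an element $m$ of a right $\cC$-comodule $M$, consider the
right $A$-linear map
\begin{equation}\label{eq:pair}
\pair mq:\Sigma\to M,\qquad y\mapsto m^{[0]}q(m^{[1]})(y).
\end{equation}
It is well defined because $q$ is left $A$-linear.

\begin{lemma}\label{lem:pair}
For $q\in\tQ$, the assignment $m\mapsto\pair mq$ is a right $L$-linear map
$M\to G(M)$. It is natural in $M$, that is,
$\pair{\varphi(m)}q=\varphi\circ\pair mq$ for every colinear map
$\varphi:M\to M'$.
\end{lemma}

\begin{proof}
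Naturality is immediate from \eqref{eq:pair}. The map $\pair mq$ is colinear
since, by \eqref{eq:Q},
$$
\varrho_M\big(\pair mq(y)\big)=m^{[0]}\ot_Am^{[1]}q(m^{[2]})(y)
=m^{[0]}q(m^{[1]})(y^{[0]})\ot_Ay^{[1]}.
$$
By (E), the maps $\varrho_M$ and $\iota_n$ are right $L$-linear, so
$\varrho_M(ml)=m^{[0]}\ot_Am^{[1]}l$. As $q$ is right $L$-linear, it follows
that $\pair{ml}q(y)=\pair mq(ly)$.
\end{proof}

In particular, $\pair{-}{q}:\Sigma\to T$ is $T$-$L$ bilinear. For a Galois
comodule there are no other bilinear maps.

\begin{lemma}\label{lem:lift}
If $\Sigma$ is Galois, then every $T$-$L$ bilinear map $f:\Sigma\to T$ is equal
to $\pair{-}{q}$ for some $q\in\tQ$.
\end{lemma}

\begin{proof}
For a static comodule $M$, let $f_M=(G(M)\ot_Tf)\circ\ev_M^{-1}:M\to G(M)$. That
is,
$$
f_M\big(\varphi(x)\big)=\varphi\circ f(x),\qquad
\textrm{for }\varphi\in G(M),\ x\in\Sigma.
$$
The elements $\varphi(x)$ span $M$. Hence $f_M$ is natural with respect to
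colinear maps between static comodules, and it is right $L$-linear because
$\varphi(x)l=\varphi(xl)$ by (E). Clearly $f_\Sigma=f$.

All cofree comodules are static, so we can define $q:\cC\to\Sigma^*$ by
$q(c)=\epsilon_\cC\circ f_\cC(c)$. This map is right $L$-linear. It is left
$A$-linear by naturality with respect to the maps $c\mapsto ac$. For static $M$,
naturality with respect to $\varrho_M$ and to the maps $\iota_n$ gives
$$
\varrho_M\big(f_M(m)(y)\big)=f_{M\ot_A\cC}(m^{[0]}\ot_Am^{[1]})(y)
=m^{[0]}\ot_Af_\cC(m^{[1]})(y).
$$
Applying $M\ot_A\epsilon_\cC$, we find
\begin{equation}\label{eq:key}
f_M(m)(y)=m^{[0]}q(m^{[1]})(y).
\end{equation}
Take $M=\cC$. Since $f_\cC(c)$ is colinear, \eqref{eq:adj} shows that
$f_\cC(c)(y)=q(c)(y^{[0]})y^{[1]}$. Thus \eqref{eq:key} is the condition
\eqref{eq:Q}, and $q\in\tQ$. Now take $M=\Sigma$. Then \eqref{eq:key} says that
$f=\pair{-}{q}$.
\end{proof}

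Elements $p\in P$ and $q\in\tQ$ determine morphisms of $T$-$\cD$ bicomodules
\begin{equation}\label{eq:bars}
\begin{aligned}
\bar p&:T\ot_L\cD\to\Sigma,&\qquad t\ot_Ld&\mapsto t\big(p(d)\big),\\
\bar q&:\Sigma\to T\ot_L\cD,& x&\mapsto\pair{x_{[0]}}q\ot_Lx_{[1]},
\end{aligned}
\end{equation}
by (E) and Lemma \ref{lem:pair}.

\begin{corollary}\label{cor:bars}
Every $T$-$\cD$ bicomodule map $\lambda:T\ot_L\cD\to\Sigma$ is of the form
$\bar p$. If $\Sigma$ is Galois, then every $T$-$\cD$ bicomodule map
$\kappa:\Sigma\to T\ot_L\cD$ is of the form $\bar q$.
\end{corollary}

\begin{proof}
Take $p=\lambda(1_T\ot_L-)$. By \eqref{eq:adj} for the coring $\cD$, we have
$\kappa(x)=f(x_{[0]})\ot_Lx_{[1]}$ with the $T$-$L$ bilinear map
$f=(T\ot_L\epsilon_\cD)\circ\kappa$. Apply Lemma \ref{lem:lift} to $f$.
\end{proof}

\section{Surjectivity of the connecting maps}\label{sec:surj}

It remains to compare the connecting maps with the composites of the morphisms
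\eqref{eq:bars}.

\begin{proposition}\label{prop:units}
Let $p_1,\dots,p_s\in P$ and $q_1,\dots,q_s\in\tQ$.
\begin{enumerate}
\item $\sum_iq_i\bd p_i=\id_\cC$ if and only if $\Sigma$ is Galois and
$\sum_i\bar p_i\circ\bar q_i=\id_\Sigma$. In this case every right
$\cC$-comodule is static.
\item $\sum_ip_i\ed q_i=\epsilon_\cD(-)1_T$ if and only if
$\sum_i\bar q_i\circ\bar p_i=\id_{T\ot_L\cD}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\underline{(1)} For $M\in\cM^\cC$, define
\begin{equation}\label{eq:theta}
\theta_M:M\to G(M)\ot_T\Sigma,\qquad
m\mapsto\sum_i\pair{m_{[0]}}{q_i}\ot_Tp_i(m_{[1]}),
\end{equation}
and put $e_M=\ev_M\circ\theta_M$. By (E) and Lemma \ref{lem:pair}, these
$k$-linear maps are well defined and natural in $M$. By \eqref{eq:Q},
\eqref{eq:black} and \eqref{eq:bars},
$$
e_\cC=\sum_iq_i\bd p_i\qquad\textrm{and}\qquad
e_\Sigma=\sum_i\bar p_i\circ\bar q_i.
$$
Moreover, since $\pair{x}{q_i}\in T$ for all $x\in\Sigma$, we have for
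$\varphi\in G(M)$
\begin{equation}\label{eq:thetaev}
\theta_M\big(\varphi(x)\big)
=\sum_i\varphi\circ\pair{x_{[0]}}{q_i}\ot_Tp_i(x_{[1]})
=\varphi\ot_Te_\Sigma(x).
\end{equation}

Suppose that $e_\cC=\id$. The images of the maps $\iota_m$ span $M\ot_A\cC$, so
$e_{M\ot_A\cC}=\id$ by naturality. Since $\varrho_M$ is injective, naturality
then gives $e_M=\id$ for every $M$. Thus $\ev_M\circ\theta_M=\id$, and also
$\theta_M\circ\ev_M=\id$ by \eqref{eq:thetaev}, because $e_\Sigma=\id$. So all
comodules are static, and in particular $\Sigma$ is Galois.

Conversely, suppose that $\Sigma$ is Galois and $e_\Sigma=\id$. Then $\cC$ is
spanned by the elements $\varphi(x)$ with $\varphi\in G(\cC)$, and
$e_\cC(\varphi(x))=\varphi(e_\Sigma(x))=\varphi(x)$.

\underline{(2)} By \eqref{eq:white}, $(p\ed q)(d)=\pair{p(d)}q$. As $\bar q$ is
$T$-linear and $p$ is $\cD$-colinear,
$$
(\bar q\circ\bar p)(t\ot_Ld)=t\circ(p\ed q)(d_{(1)})\ot_Ld_{(2)}.
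$$
The `only if' part follows by the counit axiom. For the `if' part, put $t=1_T$
and apply $T\ot_L\epsilon_\cD$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.6]{BV}}]\label{thm:main}
Let $(\cD:L)$ be a pure right extension of $(\cC:A)$, let $\Sigma$ be an
$L$-$\cC$ bicomodule and $T=\End^\cC(\Sigma)$. Direct summands are understood in
the category of $T$-$\cD$ bicomodules.
\begin{enumerate}
\item The connecting map $\bd$ is surjective if and only if $\Sigma$ is a Galois
$\cC$-comodule and a direct summand of $(T\ot_L\cD)^s$, for some finite $s$.
\item The Morita context $\widetilde{\mathbb M}(\Sigma)$ is strict if and only
if $\Sigma$ is a Galois $\cC$-comodule, $\Sigma$ is a direct summand of
$(T\ot_L\cD)^s$ and $T\ot_L\cD$ is a direct summand of $\Sigma^z$, for some
finite $s$ and $z$.
\end{enumerate}
\end{theorem}

\begin{proof}
A bicomodule $X$ is a direct summand of $Y^s$ if and only if there are morphisms
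$\kappa_i:X\to Y$ and $\lambda_i:Y\to X$, for $1\le i\le s$, with
$\sum_i\lambda_i\circ\kappa_i=\id_X$. Indeed, such morphisms identify $X$ with
the image of an idempotent endomorphism $\pi$ of $Y^s$. Both the action and the
coaction commute with $\pi$, so they respect the decomposition
$Y^s=\mathrm{Im}\,\pi\oplus\mathrm{Im}(\id-\pi)$.

\underline{(1)} By Proposition \ref{prop:units} (1), $\bd$ is surjective if and
only if $\Sigma$ is Galois and $\id_\Sigma$ is a finite sum of composites
$\bar p\circ\bar q$. By Corollary \ref{cor:bars}, for Galois $\Sigma$ these are
all the composites $\Sigma\to T\ot_L\cD\to\Sigma$ of bicomodule maps.

\underline{(2)} By part (1), we may assume that $\Sigma$ is Galois and consider
only $\ed$. By Proposition \ref{prop:units} (2), $\ed$ is surjective if and only
if $\id_{T\ot_L\cD}$ is a finite sum of composites $\bar q\circ\bar p$. By
Corollary \ref{cor:bars}, these are all the composites
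$T\ot_L\cD\to\Sigma\to T\ot_L\cD$ of bicomodule maps.
\end{proof}

\begin{remark}\label{rem:numbers}
The proof preserves the number of terms. For Galois $\Sigma$, a number $s$ can
be used in the theorem exactly when $\id_\cC$ is a sum of $s$ elements $q\bd p$.
A number $z$ can be used exactly when $\epsilon_\cD(-)1_T$ is a sum of $z$
elements $p\ed q$. This includes \cite[Remark 3.7]{BV}.
\end{remark}

\section{Cleft bicomodules and structure theorems}\label{sec:cleft}

In the terminology of \cite{BV}, the bicomodule $\Sigma$ is {\em weak cleft} if
$q\bd p=\id_\cC$ for a single pair $p\in P$, $q\in\tQ$. It is {\em cleft} if the
pair can be chosen so that $p\ed q=\epsilon_\cD(-)1_T$ holds as well.

\begin{corollary}[{\cite[Corollary 5.3]{BV}}]\label{cor:cleft}
The bicomodule $\Sigma$ is weak cleft if and only if it is Galois and a direct
summand of $T\ot_L\cD$. It is cleft if and only if it is Galois and isomorphic
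to $T\ot_L\cD$. Both statements refer to the $T$-$\cD$ bicomodule structures.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:units} with $s=1$, weak cleftness means that $\Sigma$
is Galois and $\bar p\circ\bar q=\id$ for some $p$ and $q$. Cleftness means that
$\Sigma$ is Galois and some $\bar p$ and $\bar q$ are mutually inverse. Now use
Corollary \ref{cor:bars}.
\end{proof}

The Weak Structure Theorem has been proven already. For completeness we add the
Strong one, where we follow the route of \cite[Theorem 2.6 and Proposition
4.3]{BV}.

\begin{corollary}[{\cite[Theorems 4.1 and 4.6]{BV}}]\label{cor:str}
\leavevmode
\begin{enumerate}
\item If $\bd$ is surjective, then $G:\cM^\cC\to\cM_T$ is fully faithful.
\item If $\widetilde{\mathbb M}(\Sigma)$ is strict and $\sum_jv_j(d_j)=1_T$ for
finitely many $v_j\in{}_L\Hom_L(\cD,T)$ and $d_j\in\cD$, then $G$ and
$-\ot_T\Sigma$ are inverse equivalences.
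\end{enumerate}
\end{corollary}

\begin{proof}
\underline{(1)} By Proposition \ref{prop:units} (1), the counit $\ev$ of the
adjunction is an isomorphism.

\underline{(2)} We have to invert the unit $\eta:N\to G(N\ot_T\Sigma)$,
$n\mapsto n\ot_T-$, for $N\in\cM_T$. Choose $p_i$ and $q_i$ with
$\sum_ip_i\ed q_i=\epsilon_\cD(-)1_T$, and put $x_i=\sum_j(v_jp_i)(d_j)$. By
\eqref{eq:ideal},
$$
\sum_i\pair{x_i}{q_i}=\sum_{i,j}\big((v_jp_i)\ed q_i\big)(d_j)
=\sum_jv_j(d_j)=1_T.
$$
Define $\sigma_i:N\ot_T\Sigma\to N$ by $n\ot_Tx\mapsto n\pair x{q_i}$.
Naturality of the pairing with respect to the maps $\eta(n)$ gives
$\eta\circ\sigma_i=\pair{-}{q_i}$. The map
$\zeta\mapsto\sum_i\sigma_i(\zeta(x_i))$ sends $\eta(n)$ to $n$. It is also a
right inverse of $\eta$, since
$$
\sum_i\eta\big(\sigma_i(\zeta(x_i))\big)=\sum_i\pair{\zeta(x_i)}{q_i}
=\zeta\circ\sum_i\pair{x_i}{q_i}=\zeta.\qedhere
$$
\end{proof}

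\section{Examples}\label{sec:ex}

\subsection{The trivial coring extension}
Let $\cD=L=k$, so that $\Sigma$ is an arbitrary right $\cC$-comodule and
$P\cong\Sigma$. The equation $\sum_i\bar p_i\circ\bar q_i=\id_\Sigma$ says that
the elements $p_i(1)$ and the functionals $\pair{-}{q_i}$ form a dual basis of
the left $T$-module $\Sigma$. By Theorem \ref{thm:main}, $\bd$ is surjective if
and only if $\Sigma$ is Galois and finitely generated projective over $T$. The
context is strict if and only if $\Sigma$ is moreover a generator of left
$T$-modules.

\subsection{Extensions by a Hopf algebra}
Let $H$ be a Hopf algebra and $A$ a right $H$-comodule algebra with coinvariants
$B$. Take $\cC=A\ot_kH$, $\cD=H$ and $\Sigma=A$. Then $T\cong B$,
$\Sigma^*\cong A$ and $\can_N=N\ot_A\can_A$, so $\Sigma$ is Galois exactly when
$B\subseteq A$ is a Hopf--Galois extension. In this case write
$\can_A^{-1}(1_A\ot_kh)=h^{\langle1\rangle}\ot_Bh^{\langle2\rangle}$. The
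element of $\tQ$ that the proof of Lemma \ref{lem:lift} assigns to a left
$B$-linear map $f:A\to B$ is
$$
q(a\ot_kh)=a\,h^{\langle1\rangle}f(h^{\langle2\rangle}).
$$
If $f=(B\ot_k\epsilon_H)\circ\kappa$ for a normal basis isomorphism
$\kappa:A\to B\ot_kH$, this is the classical formula for the convolution inverse
of the cleaving map, cf.\ \cite[Theorem 8.2.4]{Mon}.

\end{document}
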